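\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Moduli production with a first order end to thermal inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal inflation dilutes the moduli but creates more when it ends, and their number is usually estimated as if the vacuum energy disappeared everywhere at once. For moduli too light to resolve the bubble walls, we calculate the number with all bubbles and collisions included. It is smaller by a factor $(2\beta/\pi m_\Phi)[\ln(m_\Phi/\beta)+3/4]$, where $m_\Phi$ is the modulus mass and $\beta^{-1}\gg m_\Phi^{-1}$ is the duration of the transition. With prompt reheating the final abundance falls by the same factor, which can be $10^{-4}$ or less; with late reheating a loss of entropy can outweigh the gain.
\end{abstract}

\maketitle

Supergravity and string theories usually contain moduli, which are light scalar fields with interactions of gravitational strength. In the standard cosmology they are produced so copiously, and decay so late, that they ruin nucleosynthesis or overclose the universe \cite{Polonyi}. We consider a single real modulus $\Phi$ with mass $m_\Phi$ and vacuum value $\Phi=0$, and denote by $A$ the observational bound on the ratio $n_\Phi/s$ of its number density to the entropy density.

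Lyth and Stewart proposed to solve this problem by thermal inflation \cite{LS1,LS2}. A field with mass of order $m$ and vacuum expectation value $M\gg m$, the flaton, is held at the origin by thermal effects. Its potential $V_0\sim m^2M^2$ drives a few $e$-folds of inflation, and its decay at temperature $T_{\rm decay}$ dilutes whatever was present before. They also noticed what limits the mechanism. The vacuum energy depends on $\Phi$, with slope $J\equiv\partial V_0/\partial\Phi=cV_0/m_{\rm Pl}$, where $c\sim1$ and $m_{\rm Pl}=2.4\times10^{18}\,{\rm GeV}$. The modulus is therefore displaced by $J/m_\Phi^2$, and it oscillates once $V_0$ has gone. Let us write the resulting number density as
\begin{equation}
\label{nS}
n_\Phi=\frac{J^2}{2m_\Phi^3}\,S .
\end{equation}
A sudden homogeneous release gives $S=1$. This is the estimate behind Eq.~(2) of Ref.~\cite{LS1}. It was adopted in later studies \cite{LS2,Asaka,Choi} and is still in use \cite{KimZoe}.

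However, thermal inflation is expected to end by bubble nucleation \cite{Easther,Kim} (for a different view see Ref.~\cite{Hiramatsu}). The nucleation rate per unit volume grows like $\Gamma\propto e^{\beta t}$, with $\beta\sim10^3H$ where $H$ is the Hubble parameter. Each point of space loses its vacuum energy suddenly, but the transition as a whole may last for very many oscillations of $\Phi$.

Our aim here is to calculate $S$ in that situation. We give an exact formula for any $\beta/m_\Phi$, for walls moving at the speed of light. For $\beta\ll m_\Phi$ it reduces to
\begin{equation}
\label{main}
S=\frac{2\beta}{\pi m_\Phi}\,\ell
+O\!\left(\frac{\beta^2}{m_\Phi^2}\right),\qquad
\ell=\ln\frac{m_\Phi}{\beta}+\frac34 .
\end{equation}
We also bound $S$ from above and below without assuming a nucleation history, and obtain the momentum spectrum for any constant wall speed. The consequences for $n_\Phi/s$ are illustrated in the Table.

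Several related calculations exist. Particle production in a planar collision goes back to Watkins and Widrow \cite{Watkins}. The closest work is that of Garcia Garcia {\it et al.} \cite{Garcia}, who take the same linear coupling as ours and calculate the emission from one expanding bubble. They add bubbles incoherently and leave out the many-bubble problem. For an axion whose mass switches on inside the bubbles, a suppression in slow transitions was found with the help of numerical work in Refs.~\cite{Lee,Baltabay}, and a number density proportional to $\beta$ already appears in Ref.~\cite{Lee}. The two-point function of the false vacuum that we need was used for gravitational waves by Jinno and Takimoto \cite{Jinno}. We have not found Eq.~(\ref{main}), the general formula behind it, the bounds or the many-bubble spectrum in the literature.

We begin by stating the problem precisely. Let the vacuum energy at position ${\bf x}$ disappear at time $t_*({\bf x})$, so that
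\begin{equation}
\label{eom}
(\partial_t^2-\nabla^2+m_\Phi^2)\Phi=-J\,\theta(t_*({\bf x})-t),
\end{equation}
with $\Phi=-J/m_\Phi^2$ initially. We take $t_*$ to be a statistically homogeneous and isotropic random field. Until further notice we assume $|\nabla t_*|\le1$, which holds with equality for walls moving at the speed of light. The expansion of the universe is ignored during the transition, which requires $H\ll\beta,m_\Phi$. How well Eq.~(\ref{eom}) describes a real flaton is discussed later. For the calculation we set $m_\Phi=1$.

A classical source $j$ creates $\int d^3k\,|\tilde j(\omega,{\bf k})|^2/[(2\pi)^32\omega]$ particles, where $\omega=(k^2+1)^{1/2}$. Here $|\tilde j|=|(J/\omega)\int d^3x\,e^{i\omega t_*-i{\bf k}\cdot{\bf x}}|$. Defining $\sigma\equiv t_*({\bf x}+{\bf r})-t_*({\bf x})$ and averaging over the ensemble gives
\begin{align}
S&=\int\frac{d^3k}{(2\pi)^3\,\omega}\,P(\omega,k),\label{SP}\\
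P(\omega,k)&=\frac{1}{\omega^2}\int d^3r\,
\langle\cos(\omega\sigma-{\bf k}\cdot{\bf r})\rangle .\label{P}
\end{align}
Doing the momentum integral first, $S=2\int d^3r\,\langle Q(\sigma,r)\rangle$ where
\begin{equation}
Q(t,r)=\int\frac{d^3k}{(2\pi)^3}\,
\frac{\cos(\omega t-{\bf k}\cdot{\bf r})}{2\omega^3}.
\end{equation}
Since $|\sigma|\le r$, we need $Q$ only outside the light cone. There $-\partial_t^2Q$ is the vacuum correlation function of a free field,
\begin{equation}
G=\frac{K_1(\xi)}{4\pi^2\xi}>0,\qquad \xi\equiv(r^2-t^2)^{1/2}.
\end{equation}
As $Q$ is even in $t$, Taylor's theorem gives $Q(\sigma,r)=Q(0,r)-\int_0^{|\sigma|}(|\sigma|-t)\,G\,dt$. Using $\int d^3r\,Q(0,r)=1/2$ we arrive at
\begin{equation}
\label{SE}
S=1-\int_{|t|<r}\!dt\,d^3r\;G\,E,\qquad
E\equiv\langle(|\sigma|-|t|)_+\rangle,
\end{equation}
where $y_+\equiv\max(y,0)$. The integrand is non-negative, so $S\le1$. The usual estimate is thus an upper bound, attained only by a homogeneous transition.

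There is a largest possible $E$. Write $\sigma$ as the average of ${\bf r}\cdot\nabla t_*$ along the segment joining the two points. The function $(|\sigma|-|t|)_+$ is convex, so by Jensen's inequality and homogeneity $E$ cannot decrease if $\sigma$ is replaced by ${\bf r}\cdot\nabla t_*$ at a single point. By isotropy this is $r|\nabla t_*|u$ with $u$ uniform on $[-1,1]$. Hence
\begin{equation}
\label{E0}
E\le\int_0^1(ru-|t|)_+\,du=\frac{(r-|t|)^2}{2r}\equiv E_0 .
\end{equation}
Now put $r=\xi\cosh\eta$ and $t=\xi\sinh\eta$. Then $G\,dt\,d^3r=\pi^{-1}\xi^2K_1(\xi)\cosh^2\!\eta\,d\xi\,d\eta$ and $E_0=\xi e^{-2|\eta|}/(2\cosh\eta)$. We shall need the standard integral
\begin{equation}
\label{mom}
\int_0^\infty\!\xi^{p}K_1(\xi)\,d\xi
=2^{p-1}\,\Gamma\!\left(\frac p2\right)\Gamma\!\left(\frac p2+1\right),
\end{equation}
which equals $3\pi/2$, $16$ and $45\pi/2$ for $p=3$, $4$ and $5$. Since $\int_0^\infty e^{-2\eta}\cosh\eta\,d\eta=2/3$, the integral of $GE_0$ is exactly $1$. This shows that Eq.~(\ref{SE}) converges absolutely, and turns it into
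\begin{equation}
\label{SF}
S=\frac1\pi\int_0^\infty\! d\xi\,\xi^2K_1(\xi)
\int_{-\infty}^\infty\! d\eta\,\cosh^2\!\eta\;F,
\end{equation}
where $F\equiv E_0-E\ge0$. The case $F=0$ describes a plane wall of random orientation, which does not radiate. Moduli are produced only because the walls are curved and meet each other.

Suppose that the whole transition takes place within a time $\delta$. One might hope for an exponential suppression when $m_\Phi\delta\gg1$, but Eq.~(\ref{SF}) rules that out. For $|t|>\delta$ we have $F=E_0$. This region is $|\eta|>\eta_0$, where $\sinh\eta_0=\delta/\xi$ and so $e^{-\eta_0}\ge\xi/(2\delta+\xi)$. Keeping only this region, and using $\cosh\eta\ge e^{|\eta|}/2$,
\begin{equation}
\label{lower}
S\ge\frac1{2\pi}\int_0^\infty\frac{\xi^4K_1(\xi)\,d\xi}{2\delta+\xi}
\ge\frac{4}{\pi(\delta+45\pi/64)} .
\end{equation}
The last step is Jensen's inequality with Eq.~(\ref{mom}). Apart from the logarithm, Eq.~(\ref{main}) therefore has the best dependence on the duration that is possible with $|\nabla t_*|\le1$.

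The energy behaves quite differently. It is $\rho_\Phi=J^2\int d^3r\,\langle Q_1(\sigma,r)\rangle$, where $Q_1$ is $Q$ with $\omega^3$ replaced by $\omega^2$. The derivative $\partial_tQ_1$ is proportional to the free field commutator, which vanishes for $|t|<r$. Also $|\sigma|=r$ has zero probability, as one sees by letting $|t|\to r$ in Eq.~(\ref{E0}). We may therefore set $\sigma=0$, and on restoring the mass
\begin{equation}
\label{energy}
\rho_\Phi=J^2/2m_\Phi^2 .
\end{equation}
The energy density used in earlier work \cite{LS1,KimZoe} is thus exact. What fails is the step $n_\Phi=\rho_\Phi/m_\Phi$, because the moduli are born with mean energy $m_\Phi/S$. After expansion by a factor $a$ each has energy at most $m_\Phi+k/a$. The excess energy has therefore redshifted away once $a\gg1/S$, and from then on only the number matters.

Now let us specialize to independent nucleation at the rate $\Gamma\propto e^{\beta t}$. The mass does not enter the geometry, so in this paragraph and the next we measure lengths in units of $\beta^{-1}$. An event at time $t$ is in the false vacuum if its past light cone contains no nucleation, and the expected number of nucleations there is $8\pi\Gamma(t)$. Take two events at times $\bar t\pm t/2$, a distance $r>|t|$ apart. At time $\bar t-(r+y)/2$ with $y>0$ their past cones overlap in a lens of volume $\pi y^2(3r^2-3t^2+2ry)/12r$. Integrating this against $\Gamma$, the expected number in the union of the cones is $8\pi\Gamma(\bar t\,)I$, where \cite{Jinno}
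\begin{equation}
\label{I}
I(t,r)=2\cosh\frac t2-\left(1+\frac{r^2-t^2}{4r}\right)e^{-r/2}.
\end{equation}
The set of $\bar t$ for which exactly one event is in the false vacuum has length $|\sigma-t|$. With $x=8\pi\Gamma(\bar t\,)$ it follows that
\begin{align}
\langle|\sigma-t|\rangle&=\int_0^\infty\!\frac{dx}{x}
\left(e^{-xe^{t/2}}+e^{-xe^{-t/2}}-2e^{-xI}\right)\nonumber\\
&=2\ln I .
\end{align}
The distribution of $\sigma$ is symmetric, so the left hand side is $|t|+E$. In particular $I\ge e^{|t|/2}$. With $\beta$ restored,
\begin{equation}
\label{F}
F=\frac{r^2+t^2}{2r}-\frac2\beta\ln I(\beta t,\beta r).
\end{equation}
Equations (\ref{SF}), (\ref{I}) and (\ref{F}) give $S$ exactly. They include the interference between bubbles, and collisions of any number of them.

To treat a slow transition we approximate $F$ by
\begin{equation}
\label{Fa}
F_1=\frac{\beta\xi^4}{16r^2}\,g(\beta r),\qquad
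g(x)=\frac{2-(2+x)e^{-x}}{x}.
\end{equation}
The error satisfies
\begin{equation}
\label{err}
|F-F_1|\le C\beta^2(r-|t|)^3
\end{equation}
for all $|t|\le r$, with $C$ a numerical constant. To see this, note from Eq.~(\ref{I}) that at $t=r$ both functions vanish together with their first $t$ derivatives, and both have second derivative $g/2$. Both are even in $t$, so it is enough to bound $\partial_t^3(F-F_1)$. For $r\ge1$ the first three $t$ derivatives of $I$ are at most a constant times $e^{|t|/2}\le I$. Hence $\partial_t^3F$ is bounded, and so is $\partial_t^3F_1=3tg/2r^2$. For $r\le1$ put $t=ur$. Then $I$ is analytic in $(r,u)$ and at least $1$ on the closed rectangle $0\le r\le1$, $|u|\le1$, with
\begin{equation}
I=1+\tfrac14r(1+u^2)+\tfrac18r^2u^2+O(r^3).
\end{equation}
This gives $F=r^2(1-u^2)^2/16+O(r^3)$, and $F_1$ has the same leading term because $g(0)=1$. The difference is $r^3$ times an analytic function, on which $\partial_t^3=r^{-3}\partial_u^3$ gives a bounded result. This proves Eq.~(\ref{err}).

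We return to the units $m_\Phi=1$. Since $r-|t|=\xi e^{-|\eta|}$, the error contributes at most $45C\beta^2$ to Eq.~(\ref{SF}), and
\begin{equation}
\label{Sg}
S=\frac{\beta}{16\pi}\int\! d\xi\,\xi^4K_1(\xi)\int\! d\eta\;
g(\beta\xi\cosh\eta)+O(\beta^2).
\end{equation}
An integration by parts gives $\int_\epsilon^\infty g\,dx/x=2-\gamma_{\rm E}-\ln\epsilon+O(\epsilon)$, where $\gamma_{\rm E}$ is Euler's constant. With $\epsilon=\beta\xi$ the integral over $\eta$ is therefore
\begin{equation}
2\int_\epsilon^\infty\!\frac{g(x)\,dx}{\sqrt{x^2-\epsilon^2}}
=2\left(\ln\frac2\epsilon+2-\gamma_{\rm E}\right)+O(\epsilon).
\end{equation}
Differentiating Eq.~(\ref{mom}) at $p=4$ shows that the mean of $\ln(\xi/2)$ with weight $\xi^4K_1$ is $5/4-\gamma_{\rm E}$. Substituting into Eq.~(\ref{Sg}) gives Eq.~(\ref{main}).

In the opposite limit we recover the old result. The homogeneous mode contributes $|\langle e^{it_*}\rangle|^2$ to Eq.~(\ref{SP}). The probability that $t_*>t$ is $\exp[-8\pi\Gamma(t)/\beta^4]$, which makes this contribution $(\pi/\beta)/\sinh(\pi/\beta)$. It is a lower bound on $S$, so $S\to1$ for $\beta\gg1$. For $\beta\ll1$ it is exponentially small, so averaging the vacuum energy over space before solving for $\Phi$ would miss nearly all of the moduli.

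So much for walls moving at the speed of light. Friction from the plasma may instead give them a terminal speed $v$, with Lorentz factor $\gamma_{\rm w}$; for a TeV mass flaton this happens when $M\lesssim10^{10}\,{\rm GeV}$ \cite{KimZoe}. Equations (\ref{SP}) and (\ref{P}) still hold. Changing the speed merely rescales space, so $P(\omega,k)$ is replaced by $v^3P(\omega,vk)$, and we need the light speed function for general $\omega>k$.

The probability density of $\sigma$ is $\frac12\partial_t^2(|t|+E)$, and a plane wall contributes nothing at $\omega>k$. Hence $P$ is half the Fourier transform of $F$, taken to vanish for $|t|>r$. At $\omega\gg\beta$ the transform is governed by the behaviour of $F$ at the light cone and at its tip. In both places $F-F_1$ vanishes one power faster than $F_1$, so to leading order
\begin{equation}
P=\frac{2\pi\beta}{\omega^2}\int_0^\infty\! dr\,r^3g(\beta r)\,
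j_2(\omega r)\,j_0(kr),
\end{equation}
with the usual convergence factor understood. Insert $j_2(x)=-x^{-1}\sin x-3x^{-2}\cos x+3x^{-3}\sin x$. One may set $g=1$ unless $q\equiv\omega-k\lesssim\beta$. In that case the first term of $j_2$ dominates, and it is evaluated using
\begin{equation}
-q^2\!\int_0^\infty\! rg(\beta r)\cos qr\,dr
=\frac{q^2(q^2+3\beta^2)}{(q^2+\beta^2)^2}\equiv w(q).
\end{equation}
The other integrals are elementary. With $\mu^2\equiv\omega^2-v^2k^2$ the spectrum, to leading order in $\beta$, is
\begin{align}
\frac{dS}{dk}=\frac{\beta v^3k^2}{\pi\omega^3}\bigg[&
\frac{2w(\omega-vk)}{\mu^4}+\frac{3}{\omega^2\mu^2}\nonumber\\
&+\frac{3}{vk\omega^3}\,{\rm artanh}\,\frac{vk}{\omega}\bigg].
\label{spec}
\end{align}

At $v=1$ this provides two checks. The three terms contribute $\ln(1/\beta)$, $1/2$ and $1/4$ to $\ell$, in agreement with Eq.~(\ref{main}). The energy integral is $\int\omega\,dS=\pi^{-1}\int_0^\infty dx\,(x^2+3)/(x^2+1)^2=1$, in agreement with Eq.~(\ref{energy}). The logarithm arises because there are equal numbers of moduli per logarithmic interval between $k\sim m_\Phi$ and $k\sim m_\Phi^2/\beta$. For $1\ll\gamma_{\rm w}\ll m_\Phi/\beta$ the upper limit is $\gamma_{\rm w}m_\Phi$ instead. The first term then contributes $\ln2\gamma_{\rm w}-3/2$, so that
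\begin{equation}
\ell=\ln2\gamma_{\rm w}-\tfrac34 .
\end{equation}
Every term of Eq.~(\ref{spec}) increases with $v$. At this order Eq.~(\ref{main}) is therefore an upper limit for any constant wall speed, and we use it from now on.

Up to this point we have simply solved Eq.~(\ref{eom}). Applying the result to a flaton involves estimates, of the kind usual in this subject. The flaton reaches $M$ only at a proper time $\tau\sim m^{-1}\ln(M/m)\sim20/m$ after nucleation, so the vacuum energy is released near a hyperboloid rather than on a light cone. The amplitude for emission by one bubble is then proportional to $\tau^2H_2^{(1)}(m_\Phi\tau)$, where $H_2^{(1)}$ is a Hankel function. This differs from its value at $\tau=0$ by a fraction of order $(m_\Phi\tau)^2$. We therefore require $m_\Phi\tau\ll1$, as is typical with gauge mediated supersymmetry breaking \cite{Asaka} and for a light volume modulus \cite{Choi}. The flatons left behind also couple to $\Phi$, but so light a modulus cannot be made by the fusion of two of them or radiated by a free one. Production by scattering, whether among flatons or in the thermal bath, is a separate contribution. Like that from flaton decay it is not part of Eq.~(\ref{nS}), and must be added in a specific model.

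It remains to divide by the entropy. Write the final entropy, per unit volume at the transition, as $4V_0/3T_{\rm eff}$. Then
\begin{equation}
\label{Y}
\frac{n_\Phi}{s}=\frac{3c^2}{8}\,
\frac{V_0T_{\rm decay}}{m_\Phi^3m_{\rm Pl}^2}
\left(S\,\frac{T_{\rm eff}}{T_{\rm decay}}\right).
\end{equation}
The estimate of Ref.~\cite{LS1} corresponds to omitting the bracket, since a gas of flatons at rest gives $T_{\rm eff}=T_{\rm decay}$. Let $T_0=(30V_0/\pi^2g_*)^{1/4}$ be the temperature for instant reheating, with $g_*$ the number of species in the final thermal bath. As long as the pressure does not exceed $\rho/3$, the product $\rho a^4$ cannot decrease. Provided that the energy eventually thermalizes we then have $T_{\rm eff}\le T_0$, whatever happens to the flaton in between. The abundance is therefore below the old estimate whenever $T_{\rm decay}>ST_0$.

If reheating is prompt, $T_{\rm eff}=T_{\rm decay}=T_0$ and we gain the whole factor $S$. Using $H^2=V_0/3m_{\rm Pl}^2$ and $g_*=200$,
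\begin{equation}
\frac{n_\Phi}{s}\simeq0.048\,c^2\,\frac{\beta\ell}{H}\,
\frac{V_0^{7/4}}{m_\Phi^4m_{\rm Pl}^3}.
\end{equation}
The condition $n_\Phi/s<A$ becomes
\begin{equation}
\frac{V_0^{1/4}}{\rm GeV}\lesssim8\times10^5
\left(\frac{m_\Phi}{10\,{\rm GeV}}\right)^{\frac47}
\left(\frac{10^{15}A}{c^2}\,\frac{10^4H}{\beta\ell}\right)^{\frac17}.
\end{equation}
With $S=1$ the right hand side would have been $1.3\times10^5\,(m_\Phi/10\,{\rm GeV})^{3/5}(10^{15}A/c^2)^{1/5}$. For the reference values the allowed $V_0$ is about a thousand times bigger than before. At the new limit $S\sim10^{-4}$, and the moduli are non-relativistic long before nucleosynthesis. A stage with such a low scale will not by itself remove the moduli of the first Hot Big Bang. The natural application is to the last stage of double thermal inflation \cite{LS2,Choi}, whose regenerated moduli have no later stage to dilute them.

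If reheating is very late the conclusion is less welcome, because the flatons too are born relativistic. This possibility was noted in Ref.~\cite{Easther}. Mansour, Gouttenoire and Kahlhoefer \cite{Mansour} have established it on the lattice for a quartic potential and discussed its effect on the dilution of relics. For a flat potential it can be estimated as follows. A given point is reached by the hyperboloid of a bubble nucleated a time $\tau\cosh\chi$ earlier and a distance $\tau\sinh\chi$ away. The distribution of $\chi$ is thus proportional to $e^{-\beta\tau\cosh\chi}\sinh^2\!\chi\cosh\chi$. The flaton there is locally homogeneous in a frame of rapidity $\chi$, so the number created per unit volume is reduced by $1/\cosh\chi$. The total energy is unchanged, and on averaging over $\chi$ the mean Lorentz factor of the flatons is
\begin{equation}
\label{gf}
\gamma_{\rm f}\sim\frac{K_2(\beta\tau)}{K_1(\beta\tau)}
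\simeq\frac{2}{\beta\tau}\qquad(\beta\tau\ll1).
\end{equation}
Their energy falls like that of radiation until they slow down or decay, so $T_{\rm eff}\sim\min(\gamma_{\rm f}T_{\rm decay},T_0)$. Unlike Eq.~(\ref{main}) this is only an order of magnitude estimate, since it ignores friction, wall collisions and flaton self-interactions. For the parameters of the Table there is a net gain when $M\lesssim10^9\,{\rm GeV}$, which does not depend on Eq.~(\ref{gf}). For $10^{10}\,{\rm GeV}\lesssim M\lesssim10^{14}\,{\rm GeV}$ the estimate indicates a net loss, by a factor of up to a few hundred.

We have confined ourselves to moduli much lighter than the flaton. If $m_\Phi\tau\gtrsim1$ the modulus resolves the rolling of the flaton and may be produced by its later oscillations, and we make no claim about the total abundance. Nor does our result help the GUT Higgs of Ref.~\cite{LS1}, for which $\beta\gtrsim m_\Phi$ so that $S$ is of order $1$. On the other hand Eq.~(\ref{eom}) makes no reference to a flat potential. Equations (\ref{main}) and (\ref{spec}) apply to any weakly coupled scalar of constant mass whose minimum is shifted by a first order transition, provided that the walls are thin on the scale of its Compton wavelength and the nucleation rate grows exponentially.

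\begin{table}[h]
\caption{Regenerated moduli for $m_\Phi=1\,{\rm GeV}$ and $m=1\,{\rm TeV}$. We take $V_0=m^2M^2$, $\beta=10^3H$, $\tau=20/m$ and a flaton decay rate $\Gamma_{\rm f}=10^{-2}m^3/M^2$ \cite{LS2}, with $T_{\rm decay}=T_0\min[1,(\Gamma_{\rm f}/H)^{1/2}]$. The last column is the ratio of Eq.~(\ref{Y}) to the usual estimate. The first four rows have $T_{\rm eff}$ at its upper limit $T_0$, and the last three rely on the rough estimate (\ref{gf}).}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M/{\rm GeV}$ & $S$ & $T_{\rm eff}/T_{\rm decay}$ & Ratio\\
\hline
$10^{7}$ & $2.1\times10^{-5}$ & $1$ & $2\times10^{-5}$\\
$10^{8}$ & $1.7\times10^{-4}$ & $5$ & $9\times10^{-4}$\\
$10^{9}$ & $1.4\times10^{-3}$ & $1.6\times10^{2}$ & $0.2$\\
$10^{10}$ & $1.0\times10^{-2}$ & $5\times10^{3}$ & $50$\\
$10^{11}$ & $0.07$ & $4\times10^{3}$ & $3\times10^{2}$\\
$10^{12}$ & $0.3$ & $4\times10^{2}$ & $10^{2}$\\
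$10^{14}$ & $1$ & $5$ & $5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
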